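\documentclass[11pt,a4paper]{article}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Lagrangian multiforms on coadjoint orbits\\[1ex]
from a single variation formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{abstract}
Lie dialgebras are a source of Lagrangian multiforms for finite-dimensional
integrable hierarchies. Caudrelier, Dell'Atti and Singh attached a Lagrangian
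$1$-form to a Lie dialgebra and a family of invariant functions, and showed
that it obeys the corner equations, yields compatible Lax equations and is
closed on shell. We give a short proof of this theorem. The Leibniz rule
provides a formula for the variation of the Lagrangian coefficients, which we
use three times: an arbitrary variation gives the Lax equations, a time
translation gives the closure relation, and a constant variation gives the
compatibility of the flows. No symplectic or Poisson geometry is needed, and
there is no calculation with the Yang-Baxter equation. The ``double zero''
identity of the same authors is obtained on the way. The open Toda chain serves
as an illustration.
\end{abstract}

\tableofcontents

\section{Introduction}

Lagrangian multiforms originate in the work of Lobb and Nijhoff \cite{LN}, who
proposed to describe all the flows of an integrable hierarchy by one variational
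principle. For finite-dimensional systems, the Lagrangian is a $1$-form on a
space of several times \cite{YKLN,Su}. Three things have to be established about
a candidate $1$-form. Its multi-time Euler-Lagrange equations must be the
equations of the hierarchy, these equations must be compatible, and the form
must be closed on their solutions. In \cite[Theorem 3.2]{CDS}, Caudrelier,
Dell'Atti and Singh achieved all three for the Lax hierarchies arising from the
Lie dialgebras of Semenov-Tian-Shansky \cite{STS1,STS2}. Their result covers the
open Toda chain and the rational Gaudin model, and it was later applied to
cyclotomic Gaudin models \cite{CSV}.

The proof in \cite{CDS} consists of three separate calculations. The Lagrangian
is varied by expanding in an associative product attached to the $r$-matrix,
whose existence is assumed. Compatibility is checked by differentiating the Lax
equations, using the evolution of the gradients of the Hamiltonians, the Jacobi
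identity and the modified classical Yang-Baxter equation. Finally, the exterior
derivative of the $1$-form is expanded and its terms are shown to vanish one
after the other.

A more geometric route goes through $1$-forms of the type
$p\,dq-\sum_kH_k\,dt_k$. The link between closure and Poisson involutivity is
due to Suris \cite{Su} and was put in phase-space form by Petrera and Suris
\cite{PS}. The most economical treatment that we know is that of Caudrelier and
Harland \cite{CH}, who also discuss $1$-forms linear in the velocities, such as
those of \cite{CDS}. They factorise the exterior derivative of the $1$-form in
canonical coordinates and obtain solutions from the Frobenius theorem. To reach
the theorem of \cite{CDS} in this way, one identifies the differential of the
kinetic term with the pullback of the Kostant-Kirillov form, descends from the
group to the coadjoint orbit, and recognises the Hamiltonian flows there as Lax
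equations.

In this paper, we stay on the group and show that the three calculations reduce
to one. The kinetic term is a geometric action \cite{AFS}, and it is well known
that such actions obey a composition law of Polyakov-Wiegmann type from which
their variation can be read off, see \cite[Section 2.3]{NP} and \cite{AS}. In
our situation, this law is just the Leibniz rule. Our observation is that the
resulting variation formula already contains the closure relation \emph{and} the
compatibility of the flows.

Our main results are:
\begin{enumerate}
\item A proof of the full statement of \cite[Theorem 3.2]{CDS}, recalled as
Theorem \ref{main} below, from the single formula \eqref{variation}. It does not
require the associative product.
\item A derivation without coordinates of the ``double zero'' identity
\cite[Theorems 3.3 and 4.1]{CDS}, Corollary \ref{double}, which is a rewriting
of one line of that proof.
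\end{enumerate}

Section \ref{background} collects the definitions. The theorem, its proof and
the corollary are in Section \ref{multiform}. In Section \ref{Toda}, we write
out the key identity for the open Toda chain, and Section \ref{ccl} concludes.

\section{Background material}\label{background}

\subsection{Lagrangian 1-forms}

Let $\bt=(t_1,\dots,t_N)$ be coordinates on the multi-time $\RR^N$ and write
$\partial_k=\partial/\partial t_k$. We consider $1$-forms
$\Lag=\sum_k\Lag_k\,dt_k$ whose coefficients are functions of a field $q(\bt)$
and of its first derivatives. All fields and functions are smooth. The
multi-time Euler-Lagrange equations \cite{Su} consist of the standard equations
\begin{equation}\label{EL}
\frac{\partial\Lag_k}{\partial q}
-\partial_k\frac{\partial\Lag_k}{\partial q_{t_k}}=0\,,\qquad k=1,\dots,N\,,
\end{equation}
and of the corner equations
\begin{equation}\label{corner}
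\frac{\partial\Lag_k}{\partial q_{t_j}}=0\,,\qquad
\frac{\partial\Lag_k}{\partial q_{t_k}}
=\frac{\partial\Lag_j}{\partial q_{t_j}}\,,\qquad j\neq k\,.
\end{equation}
The \emph{closure relation} is the requirement that
$\partial_j\Lag_k-\partial_k\Lag_j=0$ on their solutions.

A system $\partial_kL=v_k(L)$, $k=1,\dots,N$, on a vector space is called
\emph{compatible} when the vector fields $v_k$ commute, that is, when
\begin{equation}\label{compatible}
Dv_k(\xi)\,v_j(\xi)=Dv_j(\xi)\,v_k(\xi)\qquad\text{for all }\xi,\ j,\ k\,,
\end{equation}
where $D$ denotes the derivative. This says that the two values which the system
assigns to $\partial_j\partial_kL$ agree.

\subsection{Lie dialgebras and invariant functions}

Let $\g$ be a finite-dimensional real Lie algebra\footnote{The complex case,
with holomorphic Hamiltonians, is identical.} and let $R:\g\to\g$ be linear. The
pair $(\g,R)$ defines a \emph{Lie dialgebra} if
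\begin{equation}\label{Rbracket}
[X,Y]_R=\tfrac12\big([RX,Y]+[X,RY]\big)
\end{equation}
is again a Lie bracket. This is the case for every solution $R$ of the modified
classical Yang-Baxter equation $[RX,RY]-2R[X,Y]_R=-[X,Y]$, see
\cite{STS1,STS2}, which is the setting of \cite{CDS}. We set
$R_\pm=\frac12(R\pm\mathrm{id})$. Denoting the pairing of $\g^*$ with $\g$ by
$(\ ,\ )$, the two brackets give two coadjoint actions,
\begin{equation}
(\ad^*_X\xi,Y)=-(\xi,[X,Y])\,,\qquad (\ad^{R*}_X\xi,Y)=-(\xi,[X,Y]_R)\,.
\end{equation}

Let $G_R$ be a Lie group with Lie algebra $(\g,[\ ,\ ]_R)$ and unit $e$.
\emph{Throughout Section~\ref{multiform}, products, inverses and exponentials
are those of $G_R$.} We use matrix notation, so that
$\partial_k\varphi\,\varphi^{-1}$ and $\varphi^{-1}\partial_k\varphi$ stand for
the right and left translates of $\partial_k\varphi$ to $e$, and the coadjoint
action of $G_R$ reads $(\Ad^{R*}_\varphi\xi,Y)=(\xi,\varphi^{-1}Y\varphi)$. This
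notation makes sense in any Lie group, and we do not make the associativity
assumption of \cite[Remark 2.3]{CDS}.

The gradient $\nabla H(\xi)\in\g$ of a function $H$ on $\g^*$ is defined by
$DH(\xi)\,\zeta=(\zeta,\nabla H(\xi))$. We call $H$ \emph{invariant} if
\begin{equation}\label{invariance}
(\xi,[\nabla H(\xi),Y])=0\qquad\text{for all }\xi\in\g^*,\ Y\in\g\,.
\end{equation}
This is the infinitesimal form of $\Ad^*$-invariance, for the \emph{original}
bracket. If $\g$ carries a nondegenerate invariant symmetric bilinear form, we
may use it to identify $\g^*$ with $\g$, and $\ad^*_X\xi$ then becomes
$[X,\xi]$.

\section{The multiform on a coadjoint orbit}\label{multiform}

\subsection{Lax equations, closure relation and compatibility}

Fix $\Lambda\in\g^*$ and invariant functions $H_1,\dots,H_N$. For a field
$\varphi(\bt)\in G_R$, put
\begin{equation}
L=\Ad^{R*}_\varphi\Lambda\,,\qquad X_k=\partial_k\varphi\,\varphi^{-1}\,,
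\qquad\text{so that}\qquad \partial_kL=\ad^{R*}_{X_k}L\,.
\end{equation}
The Lagrangian $1$-form of \cite{CDS} is
\begin{equation}\label{Lag}
\Lag[\varphi]=\sum_{k=1}^N\Lag_k\,dt_k\,,\qquad
\Lag_k=(L,X_k)-H_k(L)=(\Lambda,\varphi^{-1}\partial_k\varphi)-H_k(L)\,.
\end{equation}

\begin{theorem}[Caudrelier, Dell'Atti, Singh]\label{main}
For the $1$-form \eqref{Lag}, the corner equations \eqref{corner} hold
identically, and the Euler-Lagrange equations \eqref{EL} are equivalent to
\begin{equation}\label{Lax}
\partial_kL=\ad^*_{R_\pm\nabla H_k(L)}L\,,\qquad k=1,\dots,N\,,
\end{equation}
that is, to the Lax equations $\partial_kL=[R_\pm\nabla H_k(L),L]$ when $\g^*$
is identified with $\g$. These equations are compatible, and
$\partial_j\Lag_k-\partial_k\Lag_j=0$ on their solutions for all $j,k$.
\end{theorem}

\begin{proof}
Let $v_k(\xi)=\ad^{R*}_{\nabla H_k(\xi)}\xi$. As in \cite{STS1}, the invariance
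of $H_k$ removes one of the two terms in \eqref{Rbracket}:
\begin{equation}\label{vk}
(v_k(\xi),Y)=-(\xi,[\nabla H_k,Y]_R)=-\tfrac12(\xi,[R\nabla H_k,Y])
=-(\xi,[R_\pm\nabla H_k,Y])\,.
\end{equation}
Hence $v_k(L)$ is the right-hand side of \eqref{Lax}. Taking $Y=\nabla H_j$ and
using the invariance of $H_j$, we also get
\begin{equation}\label{orth}
(v_k,\nabla H_j)=0\,.
\end{equation}

Every variation of $\varphi$ has the form $\psi\varphi$, where
$\psi=\psi(\epsilon,\bt)\in G_R$ equals $e$ at $\epsilon=0$. We write
$\delta=\partial_\epsilon|_{\epsilon=0}$ and $\eta(\bt)=\delta\psi\in\g$. The
Leibniz rule
$(\psi\varphi)^{-1}\partial_k(\psi\varphi)
=\varphi^{-1}\partial_k\varphi+\varphi^{-1}(\psi^{-1}\partial_k\psi)\varphi$
gives
\[
\Lag_k[\psi\varphi]=(L,X_k)+(L,\psi^{-1}\partial_k\psi)-H_k(\Ad^{R*}_\psi L)\,.
\]
Here $\delta(\psi^{-1}\partial_k\psi)=\partial_k\eta$, because $\psi=e$ and
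$\partial_k\psi=0$ at $\epsilon=0$. Also,
$\delta H_k=(\ad^{R*}_\eta L,\nabla H_k)=-(v_k(L),\eta)$ by the skew-symmetry of
$[\ ,\ ]_R$. Therefore
\begin{equation}\label{variation}
\boxed{\ \delta\Lag_k=(L,\partial_k\eta)+(v_k(L),\eta)\,.\ }
\end{equation}
We apply this formula to three kinds of variations.

\medskip\noindent
\emph{Arbitrary variations: the Euler-Lagrange equations.}
Formula \eqref{variation} can be written as
$\delta\Lag_k=(v_k(L)-\partial_kL,\eta)+\partial_k(L,\eta)$. As $\eta$ is
arbitrary, \eqref{EL} is equivalent to $\partial_kL=v_k(L)$, which is
\eqref{Lax}. The only velocity in $\Lag_k$ is $\partial_k\varphi$, and it enters
through the linear form $(\Lambda,\varphi^{-1}\,\cdot\,)$, which is the same for
all $k$. This is \eqref{corner}.

\medskip\noindent
\emph{Time translations: the closure relation.}
Vary $\varphi$ by shifting $t_j$ to $t_j+\epsilon$. Then $\eta=X_j$ and
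$\delta\Lag_k=\partial_j\Lag_k$. We compare \eqref{variation} with the
$t_k$-derivative of $\Lag_j=(L,X_j)-H_j(L)$:
\begin{equation}\label{twolines}
\begin{aligned}
\partial_j\Lag_k&=(L,\partial_kX_j)+(v_k(L),X_j)\,,\\
\partial_k\Lag_j&=(L,\partial_kX_j)+(\partial_kL,X_j-\nabla H_j(L))\,.
\end{aligned}
\end{equation}
Subtracting and using \eqref{orth}, we find that \emph{every} field $\varphi$
satisfies
\begin{equation}\label{product}
\partial_j\Lag_k-\partial_k\Lag_j
=\big(v_k(L)-\partial_kL\,,\,X_j-\nabla H_j(L)\big)\,.
\end{equation}
The first factor vanishes on solutions of \eqref{Lax}, so the closure relation
holds.

\medskip\noindent
\emph{Constant variations: compatibility.}
The vector fields $v_k$ do not depend on $\Lambda$, and $\Lambda$ is arbitrary,
so it is enough to prove \eqref{compatible} at $\xi=\Lambda$. Take the field
$\varphi(\bt)=\exp\big(\sum_it_i\nabla H_i(\Lambda)\big)$. At $\bt=0$, it has
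\[
L=\Lambda\,,\qquad X_i=\nabla H_i(\Lambda)\,,\qquad \partial_iL=v_i(\Lambda)\,,
\qquad i=1,\dots,N\,.
\]
Thus \emph{both} factors in \eqref{product} vanish at $\bt=0$, and so does any
variation of their pairing. Choose $\psi=\exp(\epsilon Y)$ with $Y\in\g$
constant. Then \eqref{variation} reads $\delta\Lag_k=(v_k(L),Y)$ for all $\bt$,
and the variation of \eqref{product} at $\bt=0$ is
\[
0=\big(\partial_j\,\delta\Lag_k-\partial_k\,\delta\Lag_j\big)\big|_{\bt=0}
=\big(Dv_k(\Lambda)\,v_j(\Lambda)-Dv_j(\Lambda)\,v_k(\Lambda)\,,\,Y\big)\,.
\]
Since $Y$ is arbitrary, this is \eqref{compatible}.
\end{proof}

\begin{remark}
Treating a time translation as a variation is how Noether's theorem produces the
energy integral, see \cite{PS} for its relation to Lagrangian $1$-forms. The
idea that a double zero of $d\Lag$ forces $\delta d\Lag=0$ is also known. It is
used in \cite{SNC,PV} to show that the solutions of a given hierarchy are
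critical. In the last step above, we apply it at a single point, to a field
which need not be a solution anywhere else. This is what allows it to prove
compatibility without presupposing that solutions exist. We have not seen it
used in this way before.
\end{remark}

\begin{remark}
Two features of the result are visible in the proof. By \eqref{product}, the
$k$-th Lax equation alone implies $\partial_j\Lag_k=\partial_k\Lag_j$ for every
$j$. Moreover, the Yang-Baxter equation serves only to make \eqref{Rbracket} a
Lie bracket, which is needed to write down \eqref{Lag} in the first place.
\end{remark}

\subsection{Double zero and Hamiltonians in involution}

We now relate \eqref{product} to the Hamiltonian picture. The Lie-Poisson
bracket of $[\ ,\ ]_R$ is $\{f,g\}_R(\xi)=(\xi,[\nabla f,\nabla g]_R)$. The
tangent vectors at $L$ to the orbit
$\mathcal{O}_\Lambda=\Ad^{R*}_{G_R}\Lambda$ are the
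$\delta L=\ad^{R*}_\eta L$, and each $Z\in\g$ defines a covector
$\delta L\mapsto(\delta L,Z)$. On the covectors defined by $Z$ and $Z'$, the
Poisson tensor $\Pi$ of the orbit takes the value $(L,[Z,Z']_R)$. Following
\cite{CDS}, we regard the $k$-th Euler-Lagrange expression as a covector
$\Upsilon_k$ on the orbit,
\[
\Upsilon_k(\ad^{R*}_\eta L)=(v_k(L)-\partial_kL,\eta)\,.
\]

\begin{corollary}\label{double}
Let $H_1,\dots,H_N$ in \eqref{Lag} be any functions on $\g^*$, invariant or not.
Then every field $\varphi$ satisfies\footnote{In \cite{CDS}, both the quadratic
term and the bracket are computed with the inverse $P$ of the matrix of the
symplectic form. With our conventions $P=-\Pi$, which accounts for the order of
the indices.}
\begin{equation}\label{dz}
\partial_j\Lag_k-\partial_k\Lag_j+\Pi(\Upsilon_j,\Upsilon_k)=\{H_j,H_k\}_R(L)\,.
\end{equation}
In particular, $\Lag$ is closed on a solution if and only if the brackets
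$\{H_j,H_k\}_R$ vanish along it.
\end{corollary}

\begin{proof}
Invariance was not used in deriving \eqref{variation} and \eqref{twolines}.
Without it, the right-hand side of \eqref{product} acquires the term
$(v_k,\nabla H_j)=\{H_j,H_k\}_R$. Put $Z_k=X_k-\nabla H_k(L)$, so that
$v_k(L)-\partial_kL=-\ad^{R*}_{Z_k}L$. For all $\eta\in\g$,
\[
(v_k(L)-\partial_kL,\eta)=(L,[Z_k,\eta]_R)=(\ad^{R*}_\eta L,Z_k)\,.
\]
So $\Upsilon_k$ is well defined and is the covector given by $Z_k$. Taking
$\eta=Z_j$ shows that the pairing in \eqref{product} equals
$\Pi(\Upsilon_k,\Upsilon_j)=-\Pi(\Upsilon_j,\Upsilon_k)$.
\end{proof}

\begin{remark}
The corollary involves only the bracket of $G_R$, and not the fact that this
bracket comes from a map $R$. It therefore holds on the coadjoint orbits of an
arbitrary Lie group, which is \cite[Theorem 4.1]{CDS}.
\end{remark}

\section{Open Toda chain}\label{Toda}

We use the example of \cite[Section 5]{CDS} to show what \eqref{product} looks
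like in practice. Products in this section are ordinary matrix products.

\paragraph{Algebraic setup:}
Take $\g=\mathfrak{sl}(N+1)$ with the trace form, and split it into the
subalgebra $\g_+$ of skew-symmetric matrices and the subalgebra $\g_-$ of upper
triangular ones. Let $R=P_+-P_-$ be the difference of the associated projectors.
The map $(R_+,R_-)=(P_+,-P_-)$ lets us take $G_R=G_+\times G_-$, with
$X_k=\partial_k\varphi_+\,\varphi_+^{-1}-\partial_k\varphi_-\,\varphi_-^{-1}$.
Let $\Lambda$ have entries $1$ just above and below the diagonal and $0$
elsewhere. Then $L$ is the symmetric tridiagonal matrix which agrees with
$\varphi_-\Lambda\varphi_-^{-1}$ on and below the diagonal.

\paragraph{Lagrangian description:}
For $H_k=-\frac{1}{k+1}\Tr L^{k+1}$, equation \eqref{Lax} is
$\partial_kL=[M_k,L]$, where $M_k$ is the strictly upper triangular part of
$L^k$ minus its strictly lower triangular part. Since $L$ and $[M_k,L]$ are
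symmetric and traceless, $\varphi_+$ drops out of \eqref{Lag} and
\eqref{product}, which become
\begin{gather*}
\Lag_k=-\Tr\big(L\,\partial_k\varphi_-\,\varphi_-^{-1}\big)
+\tfrac{1}{k+1}\Tr L^{k+1}\,,\\[1ex]
\partial_j\Lag_k-\partial_k\Lag_j
=\Tr\Big(\big(\partial_kL-[M_k,L]\big)
\big(\partial_j\varphi_-\,\varphi_-^{-1}-L^j\big)\Big)\,.
\end{gather*}
The closure relation is thus manifest for every pair of Toda flows.

\section{Conclusion}\label{ccl}

We have shown that the Lax equations, the closure relation and the compatibility
of the flows for the multiform of \cite{CDS} are three specialisations of the
variation formula \eqref{variation}. The Lie dialgebra enters only through
\eqref{vk}, which puts the equations in Lax form and gives the orthogonality
relation \eqref{orth}. It would be interesting to know whether varying a double
zero at a single point also gives short proofs of compatibility for the
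Lagrangian $2$-forms of integrable field theories.

\end{document}
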